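\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\M}{\mathcal{M}_{lc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[Linearly constrained global rigidity]{A short proof of the characterisation of globally rigid linearly constrained frameworks in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a linearly constrained framework in $\R^2$, some pairs of points are held at fixed distances and some points are confined to lines. Guler, Jackson and Nixon proved that, for a connected generic framework with at least two vertices, three properties coincide: being globally rigid, being balanced and redundantly rigid, and having a full rank equilibrium stress. We give a short self-contained proof. It needs no recursive construction of balanced graphs, and it assumes no earlier characterisation of rigidity or global rigidity. The same argument yields their formula for the number of equivalent realisations of a rigid graph whose rigidity matroid is connected.
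\end{abstract}

\maketitle

\section{Introduction}

A bar-joint framework in $\R^d$ is a graph whose vertices have been placed at points of $\R^d$. It is globally rigid if the lengths of its edges determine the placement up to congruence. By results of Hendrickson \cite{Hen}, Connelly \cite{C05}, and Jackson and Jord\'an \cite{JJ}, a generic framework in $\R^2$ with at least four vertices is globally rigid exactly when its graph is $3$-connected and redundantly rigid. This paper concerns the corresponding theorem for frameworks in which vertices may also be confined to lines.

Such constraints are recorded by loops. A \emph{looped simple graph} $G=(V,E,L)$ consists of a finite simple graph $(V,E)$ and a finite set $L$ of loops, several of which may share a vertex. We reserve the word \emph{edge} for members of $E$, and call members of $E\cup L$ \emph{elements}. A \emph{linearly constrained framework} $(G,p,q)$ in $\R^2$ assigns a point $p_v\in\R^2$ to each vertex and a normal $q_\ell\in\R^2$ to each loop. It is \emph{generic} if the coordinates of all these vectors are algebraically independent over $\bQ$. A realisation $p':V\to\R^2$ is \emph{equivalent} to $p$ if
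\[
\|p'_v-p'_w\|=\|p_v-p_w\|\quad\text{and}\quad q_\ell\cdot p'_v=q_\ell\cdot p_v
\]
for every edge $vw$ and every loop $\ell$ at a vertex $v$, respectively. The framework is \emph{globally rigid} if this forces $p'=p$.

A \emph{flap} of $G$ is the vertex set of a loopless connected component of $G-\{a,b\}$, for some two distinct vertices $a,b$. The graph is \emph{balanced} if it has no flaps. Redundant rigidity and equilibrium stresses are defined in Section \ref{sec:inf}. Guler, Jackson and Nixon \cite[Theorem 8.3]{GJN} obtained the following characterisation. See \cite{DGN} for recent applications.

\begin{thm}\label{thm:main}
Let $(G,p,q)$ be a generic linearly constrained framework in $\R^2$, where $G$ is connected and $|V|\geq 2$. The following are equivalent:
\begin{enumerate}
\item[(a)] $(G,p,q)$ is globally rigid;
\item[(b)] $G$ is balanced and redundantly rigid;
\item[(c)] $(G,p,q)$ has a full rank equilibrium stress.
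\end{enumerate}
\end{thm}

The proof in \cite{GJN} starts from the characterisation of rigidity due to Streinu and Theran \cite{ST}. It shows that every graph satisfying (b) can be built from a vertex with three loops by $1$-extensions and additions of elements. Most of the work lies in finding a reduction which preserves (b), by an analysis of critical sets, ear decompositions and $2$-separations. For bar-joint frameworks, Tanigawa \cite{Tan} and Jord\'an and Vill\'anyi \cite{JV} have given proofs which avoid the analogous construction. Both add edges to the graph, and both rely on Laman's theorem \cite{Lam} and on the theorem of Gortler, Healy and Thurston \cite{GHT} that global rigidity is a generic property.

We will prove (a)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) without assuming any of these results. For the last implication we also enlarge the graph, by adding all the constraints which the given ones imply. The main step, Lemma \ref{lem:extend}, shows that the enlarged graph can be built from the vertices whose positions are uniquely determined by repeatedly attaching a loopless vertex to a clique. The equivalent realisations can then be read off. At no point do we have to check that (b) survives a reduction. The only outside tools are textbook facts about matroids, transcendence degree and smooth maps. Lemmas which have earlier versions are credited where they occur, and are proved in full.

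Section \ref{sec:inf} sets up the linear algebra, and Section \ref{sec:nec} proves (a)$\Rightarrow$(c)$\Rightarrow$(b). Section \ref{sec:circuits} contains the two facts we need about the rigidity matroid, and Section \ref{sec:closure} contains the main step. We count equivalent realisations in Section \ref{sec:count}. In Section \ref{sec:global} we deduce Theorem \ref{thm:main} and its version for disconnected graphs.

\section{Infinitesimal rigidity and equilibrium stresses}\label{sec:inf}

From now on $(G,p,q)$ is a generic linearly constrained framework in $\R^2$, and subgraphs carry the restrictions of $p$ and $q$. The \emph{rigidity map} $f:(\R^2)^V\to\R^{E\cup L}$ is given by $f(x)_{vw}=\frac12\|x_v-x_w\|^2$ for an edge $vw$, and $f(x)_\ell=q_\ell\cdot x_v$ for a loop $\ell$ at $v$. Its Jacobian is the \emph{rigidity matrix} $R(x)$, so
\[
(R(x)u)_{vw}=(x_v-x_w)\cdot(u_v-u_w),\qquad (R(x)u)_\ell=q_\ell\cdot u_v.
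\]
By genericity, every submatrix of $R(x)$ attains its maximum rank at $x=p$. An (infinitesimal) \emph{motion} is a vector in $\ker R(p)$. We call $G$ \emph{rigid} if its only motion is zero, that is, if $\rank R(p)=2|V|$. This includes the graph with no vertices. A rigid graph is \emph{redundantly rigid} if it stays rigid when any one element is deleted.

Let $J$ be the rotation through $\pi/2$. A map of the form $u_v=cJp_v+a$, with $c\in\R$ and $a\in\R^2$, is \emph{trivial}. Trivial maps are annihilated by the edge rows of $R(p)$, and are determined by their values at any two vertices. Hence the edges on a set of $k\geq2$ vertices have rank at most $2k-3$. In particular, a rigid graph with at least two vertices has at least three loops.

The \emph{neighbours} of a set $Z\subseteq V$ are the vertices outside $Z$ which are adjacent to it. In a rigid graph, a nonempty loopless set has at least two neighbours, since otherwise it could be rotated on its own. Thus \emph{the flaps of a rigid graph are precisely the connected loopless sets with exactly two neighbours}.

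For $\sigma\in\R^{E\cup L}$, define the symmetric $V\times V$ matrix $\Omega(\sigma)$ by
\[
(\Omega(\sigma)x)_v=\sum_{w:\,vw\in E}\sigma_{vw}(x_v-x_w).
\]
The same formula lets $\Omega(\sigma)$ act on $(\R^2)^V$. We have
\begin{align}
(R(p)^T\sigma)_v&=(\Omega(\sigma)p)_v+\sum_{\ell\text{ at }v}\sigma_\ell q_\ell,\label{eq:equil}\\
R(p+z)^T\sigma&=R(p)^T\sigma+\Omega(\sigma)z\qquad\text{for all }z\in(\R^2)^V.\label{eq:shift}
\end{align}
We call $\sigma$ an \emph{equilibrium stress}, or just a \emph{stress}, if $R(p)^T\sigma=0$. It has \emph{full rank} if $\rank\Omega(\sigma)=|V|-1$. Equivalently, the kernel of $\Omega(\sigma)$ contains only the constant maps.

\begin{lem}\label{lem:rank}
Let $A(t)$ be a smooth family of matrices with $\rank A(t)\leq\rank A(0)$ for all small $t$. If $x^TA(0)=0$ and $A(0)y=0$, then $x^TA'(0)y=0$.
\end{lem}

\begin{proof}
The rank is constant near $0$, so Cramer's rule gives a smooth family $y(t)$ with $y(0)=y$ and $A(t)y(t)=0$. Differentiate at $0$ and multiply by $x^T$.
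\end{proof}

The bar-joint form of the next lemma goes back to Connelly \cite{C05}.

\begin{lem}\label{lem:kernel}
If $\sigma$ is a stress and $u$ is a motion, then $\Omega(\sigma)u=0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:rank} to $A(t)=R(p+tz)$. By \eqref{eq:shift} we obtain $u\cdot\Omega(\sigma)z=0$, and this holds for all $z$.
\end{proof}

\section{Necessary conditions for global rigidity}\label{sec:nec}

Both implications in this section come from perturbing a stress.

\begin{lem}\label{lem:perturb}
Suppose that $G$ is rigid and $\sigma$ is a stress. Let $U$ be the kernel of $\Omega(\sigma)$ in $(\R^2)^V$, and let $\tau\in\R^{E\cup L}$ be orthogonal to $R(p)U$. Then there are $z\in(\R^2)^V$ and a smooth family $\sigma(t)=\sigma+t\tau+O(t^2)$ such that $R(p+tz)^T\sigma(t)=0$ for all small $t$. If $\sigma$ maximises $\rank\Omega(\sigma)$ among the stresses of $(G,p,q)$, then also $\rank\Omega(\sigma(t))\leq\rank\Omega(\sigma)$.
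\end{lem}

\begin{proof}
The vector $R(p)^T\tau$ is orthogonal to $U$, so it equals $-\Omega(\sigma)z$ for some $z$. By \eqref{eq:shift},
\[
R(p+tz)^T(\sigma+t\tau)=t^2\,\Omega(\tau)z.
\]
For $x$ near $p$ the columns of $R=R(x)$ are independent, and the orthogonal projection onto $\ker R^T$ is $P(x)=I-R(R^TR)^{-1}R^T$. We may therefore take $\sigma(t)=P(p+tz)(\sigma+t\tau)$.

Suppose that $r=\rank\Omega(\sigma)$ is maximum. Each minor of order $r+1$ of $\Omega(P(x)s)$ is a polynomial in $s\in\R^{E\cup L}$ whose coefficients are rational functions of $x$ over $\bQ(q)$. These coefficients vanish at the generic point $p$, and so vanish identically.
\end{proof}

The next proof adapts the degree argument of Gortler, Healy and Thurston \cite{GHT}, which is easier here because there are no congruences to factor out. We use the standard fact that, for a proper smooth map between real vector spaces of equal dimension, the number of preimages of a regular value has constant parity. If this parity is odd, the map is surjective.

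\begin{thm}\label{thm:ac}
If $G$ is connected, $|V|\geq2$ and $(G,p,q)$ is globally rigid, then $(G,p,q)$ has a full rank stress.
\end{thm}

\begin{proof}
By the constant rank theorem, $f^{-1}(f(p))$ is a manifold of dimension $\dim\ker R(p)$ near $p$. Hence $G$ is rigid. Choose a stress $\sigma$ which maximises $\rank\Omega(\sigma)$, and let $U$ be as in Lemma \ref{lem:perturb}. For $u\in U$ put $g(u)=f(p+u)-f(p)$. If $\tau$ is orthogonal to $R(p)U$, then
\[
\tau\cdot g(u)=\tau\cdot R(p)u+\tfrac12\,u\cdot\Omega(\tau)u=0,
\]
where the second term vanishes by Lemma \ref{lem:rank} applied to $\Omega(\sigma(t))$. Thus $g$ maps $U$ into $R(p)U$, a space of the same dimension.

This map is proper. Indeed, a bound on $f(x)$ bounds all the differences $x_v-x_w$ because $G$ is connected, and then bounds $x$ because $G$ has two loops with independent normals. By global rigidity $g^{-1}(0)=\{0\}$, and the derivative of $g$ at $0$ is an isomorphism. So $g:U\to R(p)U$ is surjective.

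For each edge $vw$, the $vw$-coordinate of $g$ is bounded below by $-f(p)_{vw}$. The image of $g$ is a linear space, so this coordinate is identically zero. Its quadratic part is $\frac12\|u_v-u_w\|^2$, and hence $u_v=u_w$ for all $u\in U$. Since $G$ is connected, $U$ consists of the constant maps.
\end{proof}

\begin{thm}\label{thm:cb}
If $|V|\geq2$ and $(G,p,q)$ has a full rank stress $\sigma$, then $G$ is redundantly rigid and balanced.
\end{thm}

\begin{proof}
Write $\Omega=\Omega(\sigma)$. If $G$ had at most one loop, some nonzero $a\in\bQ(q)^2$ would be orthogonal to every normal, and \eqref{eq:equil} would put the nonconstant map $v\mapsto a\cdot p_v$ in $\ker\Omega$. So $G$ has at least two loops. Every motion is constant by Lemma \ref{lem:kernel}, and is therefore zero. Hence $G$ is rigid, and has at least three loops.

Let $e$ be an element. There is a vector $\tau$ with $\tau_e\neq0$ which is orthogonal to $R(p)u$ for all constant $u$. If $e$ is an edge, take the unit vector at $e$. If $e$ is a loop, take the coefficients of a linear dependence between $q_e$ and two other normals. In Lemma \ref{lem:perturb} we then have $\sigma(t)_e\neq0$ for small $t\neq0$. So row $e$ can be deleted from $R(p+tz)$ without lowering its rank, which is $2|V|$. Thus $G-e$ is rigid.

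Suppose that $Z$ is a flap with neighbours $a,b$. Take a nonzero affine function $h$ on $\R^2$ which vanishes at $p_a$ and $p_b$. Put $x_v=h(p_v)$ for $v\in Z$, and $x_v=0$ otherwise. As $Z$ is loopless, $\Omega p$ vanishes on $Z$. Since $x$ agrees with $h\circ p$ on $Z\cup\{a,b\}$, the vector $y=\Omega x$ also vanishes on $Z$, and it clearly vanishes outside $Z\cup\{a,b\}$. The symmetry of $\Omega$ now gives
\[
y_a+y_b=0,\qquad y_ap_a+y_bp_b=\sum_{v\in Z}x_v(\Omega p)_v=0.
\]
Hence $y=0$. This is a contradiction, because $x$ is not constant.
\end{proof}

\section{Circuits and $\M$-connected graphs}\label{sec:circuits}

Let $\M(G)$ be the row matroid of $R(p)$, with rank function $r$. (In \cite{GJN} this matroid is described by the sparsity counts of \cite{ST}. We will not need that description.) Each circuit $C$ is the support of a stress which is unique up to scale. We regard $C$ as a subgraph, with vertex set $V(C)$. It is connected by minimality. Each of its vertices is incident with at least three of its elements, by \eqref{eq:equil} and genericity.

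The first lemma is a known consequence of \cite{Lam,ST}. We obtain it directly by combining Lemma \ref{lem:kernel} with the classical device of turning a motion through a right angle, for which see \cite{Whi}.

\begin{lem}\label{lem:circuit}
Every motion $u$ of a circuit $C$ is trivial. If $C$ contains a loop, then $u=0$.
\end{lem}

\begin{proof}
Let $\sigma$ be the stress of $C$. For each edge $vw$ of $C$ there is a scalar $t_{vw}$ with $u_v-u_w=t_{vw}J(p_v-p_w)$. Put $\tau_e=t_e\sigma_e$ on the edges of $C$, and $\tau_\ell=0$ on its loops. Lemma \ref{lem:kernel}, applied to $C$, gives
\[
J\,(\Omega(\tau)p)_v=(\Omega(\sigma)u)_v=0\qquad\text{for all }v\in V(C).
\]
So $\tau$ is a stress of $C$, and $\tau=c\sigma$ for some $c$. Thus $t_e=c$ for every edge $e$, and $u-cJp$ is constant.

If $C$ contains a loop then $c=0$, so $u$ is constant. Summing \eqref{eq:equil} over $V(C)$ gives $\sum_\ell\sigma_\ell q_\ell=0$. Hence $C$ has a second loop, and $u=0$.
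\end{proof}

Recall that the \emph{components} of a matroid partition its elements, two distinct elements being in the same component if and only if some circuit contains both. The ranks of the components add up to the rank of the matroid \cite[Chapter 4]{Ox}. We call $G$ \emph{$\M$-connected} if $\M(G)$ has only one component. The next lemma, and the count which proves it, are from \cite[Lemma 8.1]{GJN}; compare \cite[Theorem 3.2]{JJ}.

\begin{lem}\label{lem:connected}
If $G$ is connected, balanced and redundantly rigid, then $G$ is $\M$-connected.
\end{lem}

\begin{proof}
Let $M_1,\dots,M_m$ be the components of $\M(G)$, with vertex sets $V_1,\dots,V_m$, and put $S_i=V_i\cap\bigcup_{j\neq i}V_j$. Every element lies in a circuit, so $M_i$ is the union of the circuits through any one of its elements. By Lemma \ref{lem:circuit}, $r(M_i)=2|V_i|$ if $M_i$ contains a loop, and $r(M_i)=2|V_i|-3$ otherwise.

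In the second case $|S_i|\geq3$. For otherwise, as $|V_i|\geq4$, the set $V_i\sm S_i$ would be nonempty and loopless with at most two neighbours, and would contain a flap. Hence
\[
2|V|=\sum_i r(M_i)\geq\sum_i\bigl(2|V_i|-|S_i|\bigr)\geq2|V|,
\]
where the last step holds because each vertex contributes at least $2$ to the second sum. Some $M_i$ contains a loop, and equality forces $S_i=\emptyset$ for this $i$. Since $G$ is connected, $m=1$.
\end{proof}

\section{Fixed vertices and globally linked pairs}\label{sec:closure}

A vertex $v$ is \emph{fixed} if $p'_v=p_v$ for every realisation $p'$ equivalent to $p$. Two vertices are \emph{globally linked} if their distance is the same in all these realisations. The \emph{closure} $\bar G$ is obtained from $G$ by joining every nonadjacent globally linked pair and adding two loops at every fixed vertex. We choose the new normals so that the framework remains generic. This is a looped version of the globally linked closure of a bar-joint framework, see \cite{JJS,JT}. Passing to $\bar G$ does not change the set of equivalent realisations, so it changes neither the fixed vertices nor the globally linked pairs.

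The loopless case of the next lemma is essentially due to Jackson, Jord\'an and Szabadka \cite[Lemma 4.1]{JJS}. See also the vertex removal lemma of \cite{Tan}, and \cite[Lemma 9.4]{GJN}.

\begin{lem}\label{lem:vertex}
Let $H$ be a rigid subgraph of $G$, let $y\in V\sm V(H)$, and let $N$ be the set of neighbours of $y$ in $V(H)$. Suppose that $y$ has at least $3-|N|$ loops. Then the vertices of $N$ are pairwise globally linked. If $y$ has a loop, then $y$ is fixed.
\end{lem}

\begin{proof}
If $N=\emptyset$ then $y$ has three loops and is fixed, so we may choose $a\in N$. Let $p'$ be equivalent to $p$, and let $\bK$ be the field of real numbers which are algebraic over $\bQ(p|_H,q|_H)$. The rigidity map of $H$ has $2|V(H)|$ coordinates with nonzero Jacobian determinant. These polynomials, and hence their values at $p$, are algebraically independent over $\bQ(q|_H)$. They take the same values at $p'$, so the values form a transcendence basis of $\bQ(p'|_H,q|_H)$ over $\bQ(q|_H)$. It follows that $p'_v\in\bK^2$ for all $v\in V(H)$.

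The constraints at $y$ give
\[
(p_v-p_a)\cdot p_y=(p'_v-p'_a)\cdot p'_y+c_v,\qquad q_\ell\cdot p_y=q_\ell\cdot p'_y
\]
for $v\in N-a$ and for loops $\ell$ at $y$, where $2c_v=\|p_v\|^2-\|p_a\|^2-\|p'_v\|^2+\|p'_a\|^2$. There are at least two such equations, and any two can be solved for $p_y$. Thus $p_y=\psi(p'_y)$, where $\psi$ is an affine map defined over the field $\bL$ generated by $\bK$ and the normals at $y$. The coordinates of $p_y$ are algebraically independent over $\bL$, and hence so are those of $p'_y$. The equations
\[
\|\psi(x)-p_v\|^2=\|x-p'_v\|^2\quad(v\in N),\qquad q_\ell\cdot\psi(x)=q_\ell\cdot x\quad(\ell\text{ at }y)
\]
hold at $x=p'_y$, and therefore hold for all $x\in\R^2$.

Putting $x=p'_v$ gives $\psi(p'_v)=p_v$ for all $v\in N$. Putting $x=p'_w$ then gives $\|p_w-p_v\|=\|p'_w-p'_v\|$ for all $v,w\in N$. If $\ell$ is a loop at $y$, we also get $q_\ell\cdot(p_v-p'_v)=0$. The coordinates of $q_\ell$ are algebraically independent over $\bK$, so $p'_v=p_v$ for all $v\in N$. In this case $\psi$ is the identity, and $p'_y=p_y$.
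\end{proof}

We now come to the main step. The degree count in its proof is of the kind applied to the last ear of an ear decomposition in \cite{JJ,GJN}. Here any vertex which the count produces will do.

\begin{lem}\label{lem:extend}
Let $G$ be rigid and $\M$-connected. Suppose that $W\subsetneq V$ contains all the fixed vertices and that $\bar G[W]$ is rigid. Then $\bar G$ has a loopless vertex $y\notin W$ whose neighbours in $W$ form a clique of size at least two.
\end{lem}

\begin{proof}
Let $F$ be the set of edges of $\bar G$ with an end outside $W$. Say that a stress of $\bar G$ \emph{splits} if it remains a stress when its entries outside $F$ are replaced by zeros. The stresses which split form a linear space. The stress of a circuit fails to split precisely when the circuit has elements both in $F$ and outside $F$.

Such a circuit exists. Indeed, a vertex outside $W$ is not fixed, so it has at most one loop. By rigidity it is incident with an edge of $G$, and by $\M$-connectivity some circuit contains this edge and a loop.

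Choose a minimal set $Y\subseteq V\sm W$ such that $H=\bar G[W\cup Y]$ supports a stress which does not split. Clearly $Y\neq\emptyset$. Extend a base of $\M(\bar G[W])$ to a base $B$ of $\M(H)$. The stresses of the fundamental circuits of $B$ span all the stresses of $H$. So there are an element $e$ of $H$ and a circuit $C\subseteq B+e$ whose stress $\sigma$ does not split. By minimality, $Y\subseteq V(C)$. Every motion of $H$ vanishes on $W$. Since $C$ contains a loop or an edge of $\bar G[W]$, the motion also vanishes on $V(C)$ by Lemma \ref{lem:circuit}. Hence $H$ is rigid, and exactly $2|Y|$ elements of $B$ are incident with $Y$.

Some $y\in Y$ is incident with at most three elements of $B+e$. This is clear if $|Y|=1$. Otherwise at most $2|Y|-3$ edges of $B$ have both ends in $Y$, so the number of incidences between $Y$ and $B+e$, counting each loop once, is at most
\[
2|Y|+(2|Y|-3)+2<4|Y|.
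\]
As $y\in V(C)$, it is incident with exactly three elements of $B+e$, and they all lie in $C$. Deleting one of them from $B+e$ leaves a base with only two elements at $y$. Hence $H-y$ is rigid.

Apply Lemma \ref{lem:vertex} to $H-y$ and $y$ in $\bar G$. Since $y$ is not fixed, it is loopless. Its neighbours in $H$ are pairwise globally linked, so they form a clique. It remains to show that two of them lie in $W$.

The vertex $y$ and its three neighbours in $C$ span a copy of $K_4$ in $H$. Its six edges are dependent, and they form a circuit because a loopless circuit has minimum degree at least three. Let $\tau$ be its stress. Equilibrium at $y$ determines the values on the three edges at $y$ up to a common factor, so we may scale $\tau$ to agree with $\sigma$ on these edges. Then $\sigma-\tau$ is supported on $H-y$, and splits by the minimality of $Y$. Therefore $\tau$ does not split. So our copy of $K_4$ has an edge outside $F$, and the ends of this edge are neighbours of $y$ in $W$.
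\end{proof}

\section{The number of equivalent realisations}\label{sec:count}

For a rigid graph $G$, let $b(G)$ be the number of flaps. A flap determines its two neighbours, so $b(G)$ is also the total number of loopless components of $G-\{v,w\}$ over all pairs $\{v,w\}$. The following result is \cite[Theorem 9.1]{GJN}, where it is deduced from Theorem \ref{thm:main} and its bar-joint analogue. We prove it directly.

\begin{thm}\label{thm:count}
If $G$ is rigid and $\M$-connected, then exactly $2^{b(G)}$ realisations, including $p$ itself, are equivalent to $p$.
\end{thm}

\begin{proof}
We first show that $G$ and $\bar G$ have the same flaps. Let $Z$ be a flap of $G$ with neighbours $v,w$. Reflecting $Z$ in the line through $p_v$ and $p_w$ gives an equivalent realisation. This moves each vertex of $Z$, and changes its distance from each vertex outside $Z\cup\{v,w\}$. So $Z$ gains no loops or neighbours in $\bar G$, and is a flap of $\bar G$. Conversely, if $Z$ is a flap of $\bar G$, then any connected component of $G[Z]$ is a flap of $G$ with the same two neighbours. It gains no neighbours in $\bar G$, so it is the whole of $Z$.

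It therefore suffices to prove the formula for $\bar G$. Let $G_0$ be the subgraph of $\bar G$ induced by the fixed vertices. Each of these has at least two loops, so $G_0$ is rigid, has no flaps, and has just one equivalent realisation. Adding a vertex with at least two neighbours preserves rigidity. Hence Lemma \ref{lem:extend} gives rigid induced subgraphs
\[
G_0\subset G_1\subset\dots\subset G_k=\bar G,
\]
where $G_i$ arises from $G_{i-1}$ by joining a new loopless vertex $y$ to a clique $N$ with $|N|\geq2$.

Consider one such step. Each equivalent realisation of $G_{i-1}$ is congruent to $p$ on $N$. It therefore extends to $G_i$ in exactly two ways if $|N|=2$, and in exactly one way if $|N|\geq3$. On the other hand, $\{y\}$ is a flap of $G_i$ if and only if $|N|=2$. So we need only match the other flaps of $G_i$ with the flaps of $G_{i-1}$.

Send a flap $Z$ of $G_{i-1}$ to $Z$ if $Z\cap N=\emptyset$, and to $Z+y$ otherwise. Since $N$ is a clique, the image is a flap of $G_i$ with the same neighbours. This map is clearly injective. Now let $Z'\neq\{y\}$ be a flap of $G_i$. If $y\in Z'$, then $Z'-y$ meets $N$ and is a flap of $G_{i-1}$, again because $N$ is a clique. If $y\notin Z'$, then $Z'$ already has two neighbours in the rigid graph $G_{i-1}$, so it misses $N$ and is a flap of $G_{i-1}$. In both cases $Z'$ is in the image.
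\end{proof}

\section{Global rigidity}\label{sec:global}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:ac} gives (a)$\Rightarrow$(c), and Theorem \ref{thm:cb} gives (c)$\Rightarrow$(b). If (b) holds, then $b(G)=0$ and $G$ is $\M$-connected by Lemma \ref{lem:connected}. Theorem \ref{thm:count} now gives (a).
\end{proof}

We finish by removing the connectivity hypothesis, which recovers \cite[Theorem 8.4]{GJN}.

\begin{thm}
A generic linearly constrained framework $(G,p,q)$ in $\R^2$ is globally rigid precisely when $G$ is balanced and every connected component of $G$, other than a single vertex with two loops, is redundantly rigid.
\end{thm}

\begin{proof}
Global rigidity can be checked on each connected component separately. A single vertex is globally rigid exactly when it has at least two loops, and is redundantly rigid exactly when it has at least three. Theorem \ref{thm:main} deals with the other components. In particular, either condition in the statement makes $G$ rigid. By the description of flaps in Section \ref{sec:inf}, a rigid graph is balanced if and only if all its connected components are, and the result follows.
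\end{proof}

\end{document}
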